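\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}
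\newcommand{\sigmaAC}{\sigma_{\mathrm{ac}}}
\newcommand{\sigmaS}{\sigma_{\mathrm{sing}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main_theorem}{Theorem}
\renewcommand{\themain_theorem}{\Alph{main_theorem}}

\numberwithin{equation}{section}

\title[Essential spectra without asymptotics]
{Essential spectra of unbounded Jacobi matrices without asymptotics of eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of \'Swiderski and Trojan on Jacobi matrices with periodically modulated or blended entries. If the limiting transfer matrix of a modulated Jacobi matrix has positive discriminant, then self-adjointness and compactness of the resolvent follow from the Fredholm alternative. In the remaining cases we locate the essential spectrum by means of an invariant cone. Neither argument needs any regularity of the entries.
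\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n : n \in \NN_0)$ be a positive sequence and $(b_n : n \in \NN_0)$ a real one. The associated \emph{Jacobi matrix} $A$ is the closure in $\ell^2 = \ell^2(\NN_0)$ of the symmetric operator defined on finitely supported sequences by
\[
	A \delta_n = a_{n-1} \delta_{n-1} + b_n \delta_n + a_n \delta_{n+1},
\]
where $(\delta_n)$ is the standard basis and the first term is omitted for $n = 0$. Fix $N \in \NN$ and two $N$-periodic sequences, $(\alpha_n : n \in \ZZ)$ positive and $(\beta_n : n \in \ZZ)$ real. Following Janas and Naboko \cite{JN}, the entries of $A$ are called \emph{$N$-periodically modulated} if
\begin{equation}
	\label{eq:mod}
	a_n \to \infty, \qquad
	\frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \to 0, \qquad
	\frac{b_n}{a_n} - \frac{\beta_n}{\alpha_n} \to 0.
\end{equation}
A second class, going back to \cite{BJN}, consists of the matrices with \emph{$N$-periodically blended} entries; see Section~\ref{sec:blend}. The essential spectra in both classes were described by \'Swiderski and Trojan in \cite[Theorems A--D]{ST}. Our aim is to give simpler proofs of these four theorems. We keep their letters, and each statement below contains its counterpart in \cite{ST}.

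The results are expressed through the transfer matrices
\[
	B_n(x) =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{a_{n-1}}{a_n} & \frac{x - b_n}{a_n}
	\end{pmatrix},
	\qquad
	X_n(x) = B_{n+M-1}(x) \cdots B_{n+1}(x) B_n(x),
\]
where $M = N$ for modulated entries and $M = N+2$ for blended ones. We write $\calX_i = \lim_{k \to \infty} X_{kM+i}$ when the limit exists, and $\discr Y = (\tr Y)^2 - 4 \det Y$. A bounded sequence of matrices $(Y_k)$ is in the \emph{Stolz class} $\calD_r$, $r \in \NN$, if
\[
	\sum_k \| \Delta^j Y_k \|^{r/j} < \infty \quad \text{for } j = 1, \ldots, r,
	\qquad \text{where } \Delta Y_k = Y_{k+1} - Y_k.
\]

\begin{main_theorem}
	\label{thm:A}
	Let $A$ have $N$-periodically modulated entries. If $\discr \calX_0(0) > 0$, then $A$ is self-adjoint and $\sigmaEss(A) = \emptyset$. Moreover, $\Dom A = \{ u : (a_n u_n) \in \ell^2 \}$.
\end{main_theorem}

In \cite{ST} it is assumed in addition that some sequence $(X_{kN+i} : k \in \NN)$ belongs to a Stolz class. A hypothesis of this kind is still present in the recent account \cite{SZ}. As reported in \cite{ST}, the case $r = 1$ under Carleman's condition $\sum 1/a_n = \infty$ is due to \cite{JN}, while for $N = 1$ and self-adjoint $A$ the discreteness of the spectrum follows from \cite{Chihara} with no regularity at all. Our proof rests on one observation: \eqref{eq:mod} says that $A \diag(\alpha_n / a_n)$ is a compact perturbation of a periodic Jacobi matrix.

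\begin{main_theorem}
	\label{thm:B}
	Let $A$ have $N$-periodically blended entries, and set $\Lambda = \{ x \in \RR : \discr \calX_1(x) < 0 \}$. Then $A$ is self-adjoint and $\sigmaEss(A) \subset \overline{\Lambda}$. If for some $r \in \NN$ and $i \in \{1, \ldots, N\}$ the sequence $(X_{k(N+2)+i}(x) : k \in \NN)$ is in $\calD_r$ for at least $N+3$ real values of $x$, then
	\begin{equation}
		\label{eq:concl}
		\sigmaS(A) \cap \Lambda = \emptyset
		\qquad \text{and} \qquad
		\sigmaAC(A) = \sigmaEss(A) = \overline{\Lambda}.
	\end{equation}
\end{main_theorem}

The last two theorems deal with the degenerate case $\calX_0(0) = \pm \Id$.

\begin{main_theorem}
	\label{thm:C}
	Let $A$ have $N$-periodically modulated entries with $\calX_0(0) = \sigma \Id$, $\sigma \in \{-1, 1\}$. Assume that for some $N$-periodic sequences $(s_n)$ and $(z_n)$,
	\begin{equation}
		\label{eq:sz}
		\frac{\alpha_{n-1}}{\alpha_n} a_n - a_{n-1} - s_n \to 0,
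		\qquad
		\frac{\beta_n}{\alpha_n} a_n - b_n - z_n \to 0,
	\end{equation}
	and put $R_n = a_{n+N-1} (X_n - \sigma \Id)$. Then $(R_{kN} : k \in \NN)$ has a locally uniform limit $\calR_0$, the operator $A$ is self-adjoint, and $\sigmaEss(A) \subset \overline{\Lambda}$, where $\Lambda = \{ x \in \RR : \discr \calR_0(x) < 0 \}$. If for some $i \in \NN_0$ the sequence $(R_{kN+i}(x) : k \in \NN)$ is in $\calD_1$ for at least $N+1$ real values of $x$, then \eqref{eq:concl} holds.
\end{main_theorem}

\begin{main_theorem}
	\label{thm:D}
	Let $A$ have $N$-periodically modulated entries with $\calX_0(0) = \sigma \Id$, $\sigma \in \{-1, 1\}$, and $\sum 1/a_n < \infty$. Assume that for some $i \in \NN_0$ and positive numbers $\gamma_k$ the matrices $\gamma_k (X_{kN+i}(0) - \sigma \Id)$ converge to a matrix $\calR$.
	\begin{enumerate}[(i), leftmargin=2em]
		\item If $\discr \calR < 0$ and this sequence of matrices is in $\calD_1$, then $A$ is not self-adjoint.
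		\item If $\discr \calR > 0$ and $A$ is self-adjoint, then $\sigmaEss(A) = \emptyset$.
	\end{enumerate}
\end{main_theorem}

The route taken in \cite{ST} is to diagonalize the transfer matrices repeatedly, to prove Levinson type theorems that are uniform in $x$, and to feed the resulting asymptotics into a criterion of Silva \cite{Silva}. The absolutely continuous spectrum is imported there from \cite{ST2} and \cite{Mosz}. We use none of these results. Instead of constructing decaying solutions, we show that suitable finite sections of $A$ have no eigenvalues near a given point. We also include short proofs of absolute continuity, so that only the classical facts listed in Section~\ref{sec:classical} are quoted. The finer asymptotic formulas of \cite{ST} are not recovered.

Our tools have precedents. Comparison with a diagonal operator is a standard way to obtain a compact resolvent; see \cite{CJ} for general criteria in the case of positive Jacobi matrices. For bounded Jacobi matrices, the link between invariant cones and spectral gaps belongs to the circle of ideas around Johnson's theorem \cite{Johnson, Marx, AZ}. The quadratic form in Section~\ref{sec:neg} is a variant of the Tur\'an determinant, used in this setting in \cite{PIII}, which also contains the limit of $R_n$ and the absolute continuity in Theorem~\ref{thm:C} under related hypotheses. Proposition~\ref{prop:stolz} is a scalar version of the iteration of Stolz \cite{Stolz}; see also \cite{ST2}. What we believe to be new is the proof of Theorem~\ref{thm:A}, the use of Theorem~\ref{thm:cone} in place of asymptotic analysis, and the resulting removal of regularity assumptions.

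Section~\ref{sec:prelim} contains the classical facts and the limits of transfer matrices. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, which is independent of the other sections. Sections~\ref{sec:stolz} and~\ref{sec:criteria} provide the tools for Theorems~\ref{thm:B} and~\ref{thm:C}, proved in Section~\ref{sec:ess}, and for Theorem~\ref{thm:D}, proved in Section~\ref{sec:nonCarleman}.

\subsection*{Notation}
The open upper half-plane is denoted by $\CC_+$. Constants implicit in $\lesssim$ and $\asymp$ may depend on the operator, on $x$ and on the solution considered, but not on the running indices. Once $i$ is fixed, we write $n_k = kM + i$.

\section{Preliminaries}
\label{sec:prelim}
A \emph{generalized eigenvector} associated with $x \in \RR$ is a non-zero real sequence $u$ such that
\begin{equation}
	\label{eq:rec}
	a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1} = x u_n, \qquad n \geq 1.
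\end{equation}
In terms of $\vec{u}_n = (u_{n-1}, u_n)^t$ this reads $\vec{u}_{n+1} = B_n(x) \vec{u}_n$. We denote by $\frakA$, $\frakB_n$ and $\frakX_n = \frakB_{n+N-1} \cdots \frakB_n$ the Jacobi matrix on $\ell^2$ and the transfer matrices built from $(\alpha_n)$ and $(\beta_n)$. Note that $\det \frakX_n = 1$.

\subsection{Classical facts}
\label{sec:classical}
\begin{enumerate}[label=(F\arabic*), leftmargin=3em]
	\item \label{F1}
	If $\sum 1/a_n = \infty$, then $A$ is self-adjoint. If all generalized eigenvectors associated with some $x$ are in $\ell^2$, then it is not. See \cite[Corollary 6.19 and Theorem 6.16]{Schm}.
	\item \label{F2}
	(Subordinacy \cite{KP}.) Let $A$ be self-adjoint and let $U \subset \RR$ be open. Suppose that for every $x \in U$ and all generalized eigenvectors $u, v$ associated with $x$, the ratio $\sum_{n \leq L} u_n^2 / \sum_{n \leq L} v_n^2$ does not tend to $0$ as $L \to \infty$. Then $\sigmaS(A) \cap U = \emptyset$ and $\overline{U} \subset \sigmaAC(A)$.
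	\item \label{F3}
	(Floquet theory \cite[Chapter 7]{Teschl}.) The zeros of the polynomial $\discr \frakX_0$ are at most double, and on the real line $\{ \discr \frakX_0 \leq 0 \}$ is the closure of $\{ \discr \frakX_0 < 0 \}$.
\end{enumerate}

\subsection{Periodic modulation}
By \eqref{eq:mod} we have $B_n(x) - \frakB_n(0) \to 0$ locally uniformly. Hence $\calX_i \equiv \frakX_i(0)$. The matrices $B_n(x)$ are bounded, so every generalized eigenvector satisfies
\begin{equation}
	\label{eq:local}
	|u_n| \lesssim \| \vec{u}_{n_k} \| + \| \vec{u}_{n_{k+1}} \|, \qquad n_k \leq n \leq n_{k+1}.
\end{equation}

\begin{proposition}
	\label{prop:mod}
	Suppose that \eqref{eq:mod} and \eqref{eq:sz} hold and $\frakX_0(0) = \sigma \Id$. Then $\sum 1/a_n = \infty$, and for each $i \in \NN_0$ the sequence $(R_{kN+i})$ converges locally uniformly to some $\calR_i$. Moreover, $\discr \calR_i$ is negative on $\Lambda$ and positive on $\RR \setminus \overline{\Lambda}$.
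\end{proposition}
\begin{proof}
	By \eqref{eq:sz}, the sequence $a_n/\alpha_n$ has bounded increments. Thus $a_n = O(n)$ and $\sum 1/a_n = \infty$.

	Let $P_j = \frakB_{j-1}(0) \cdots \frakB_0(0)$, so that $P_{j+N} = \sigma P_j$ and $\frakX_n(0) = \sigma \Id$ for all $n$. We have
	\[
		X_n(x) - \sigma \Id = \sum_{j=n}^{n+N-1} \sigma P_n P_{j+1}^{-1} \big( B_j(x) - \frakB_j(0) \big) B_{j-1}(x) \cdots B_n(x).
	\]
	By \eqref{eq:sz}, the matrix $a_j (B_j(x) - \frakB_j(0))$ differs by $o(1)$ from the one displayed in $S(x)$ below. Also $a_{n+N-1}/a_j - \alpha_{n-1}/\alpha_j \to 0$. Therefore $R_{kN+i}(x)$ converges locally uniformly to
	\[
		\calR_i(x) = \alpha_{i-1} P_i S(x) P_i^{-1},
		\qquad
		S(x) = \sigma \sum_{j=0}^{N-1} \frac{1}{\alpha_j} P_{j+1}^{-1}
		\begin{pmatrix} 0 & 0 \\ s_j & x + z_j \end{pmatrix} P_j,
	\]
	where we have used that the summand is $N$-periodic in $j$. So $\discr \calR_i$ and $\discr S$ have the same sign. By the product rule, $S(x) = S(0) + x \frakX_0'(0)$. Since
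	\[
		\discr \frakX_0(x) = \discr \big( \frakX_0(x) - \sigma \Id \big) = x^2 \discr \frakX_0'(0) + O(x^3),
	\]
	\ref{F3} forces $\discr \frakX_0'(0) < 0$. Hence $\discr S$ is a quadratic polynomial with negative leading coefficient, and such a polynomial is positive outside the closure of the set where it is negative.
\end{proof}

\subsection{Periodic blend}
\label{sec:blend}
Let $M = N+2$. The entries of $A$ are \emph{$N$-periodically blended} if $b_{kM+N} = b_{kM+N+1} = 0$ for all $k$ and, as $k \to \infty$,
\[
	a_{kM+j} \to \alpha_j, \quad b_{kM+j} \to \beta_j \quad (0 \leq j < N),
	\qquad
	a_{kM+N} \to \infty, \qquad \frac{a_{kM+N+1}}{a_{kM+N}} \to 1.
\]

\begin{proposition}
	\label{prop:blend}
	Let $A$ have $N$-periodically blended entries and let $1 \leq i \leq N$. Then $(X_{kM+i})$ converges locally uniformly, $\det \calX_i = 1$, and $\discr \calX_i$ is negative on $\Lambda$ and positive on $\RR \setminus \overline{\Lambda}$. Moreover, \eqref{eq:local} holds.
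\end{proposition}
\begin{proof}
	Clearly $B_{kM+j} \to \frakB_j$ for $1 \leq j < N$. For $n = kM+N$, the recurrence gives
	\[
		a_n u_{n+1} = x u_n - a_{n-1} u_{n-1}, \quad
		a_{n+1} u_{n+2} = x u_{n+1} - a_n u_n, \quad
		a_{n+2} u_{n+3} = (x - b_{n+2}) u_{n+2} - a_{n+1} u_{n+1}.
	\]
	Up to errors $o(\|\vec{u}_n\|)$, locally uniform in $x$, we get $u_{n+2} = -u_n$ and $\alpha_0 u_{n+3} = \alpha_{N-1} u_{n-1} - (2x - \beta_0) u_n$. In other words, $B_{n+2}(x) B_{n+1}(x) B_n(x) \to -\frakB_0(2x)$. Thus $\calX_i(x)$ exists, and $-\calX_i(x)$ is conjugate to $\frakB_{N-1}(x) \cdots \frakB_1(x) \frakB_0(2x)$. This is the transfer matrix over one period for the equation
	\[
		\alpha_{n-1} v_{n-1} + \beta_n v_n + \alpha_n v_{n+1} = x w_n v_n,
	\]
	where $w_n = 2$ if $N$ divides $n$, and $w_n = 1$ otherwise. Passing to $\sqrt{w_n}\, v_n$ turns it into the eigenvalue equation with periodic Jacobi parameters $\alpha_n / \sqrt{w_n w_{n+1}}$ and $\beta_n / w_n$. So $\det \calX_i = 1$, and the claim about the discriminant follows from \ref{F3}.

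	Finally, the matrices $B_n(x)$ with $n_k \leq n \leq kM+N$ and $B_n(x)^{-1}$ with $(k+1)M < n < n_{k+1}$ are bounded uniformly in $k$. The former give \eqref{eq:local} for $n < (k+1)M$, and the latter give it for $n \geq (k+1)M$.
\end{proof}

\section{Compactness of the resolvent}
\label{sec:A}
We need one standard property of periodic matrices: if $\discr \frakX_0(0) > 0$, then $0 \notin \sigmaEss(\frakA)$. Let us recall the reason. Fourier series turn the periodic matrix on $\ell^2(\ZZ)$ into multiplication by a continuous $N \times N$ matrix function of $\theta \in [0, 2\pi]$. A null vector at $\theta$ would be a solution of the periodic recurrence at $x = 0$ with $v_{n+N} = e^{\ui \theta} v_n$. This is impossible, since $\frakX_0(0)$ has no eigenvalue of modulus one. So the matrix on $\ell^2(\ZZ)$ is invertible, and splitting it into two half-line matrices is a perturbation of rank two.

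\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Since $a_n \to \infty$, the injective operator $W = \diag(\alpha_n / a_n)$ is compact. We have
	\[
		A W \delta_n = \alpha_n \frac{a_{n-1}}{a_n} \delta_{n-1} + \alpha_n \frac{b_n}{a_n} \delta_n + \alpha_n \delta_{n+1}.
	\]
	By \eqref{eq:mod}, these three coefficients differ from $\alpha_{n-1}, \beta_n, \alpha_n$ by $o(1)$. Hence $AW = \frakA + K$ on finitely supported sequences, where $K$ is tridiagonal with entries tending to zero, and so is compact. As $A$ is closed, $W$ maps all of $\ell^2$ into $\Dom A$, and
	\[
		G_\zeta := (A - \zeta) W = \frakA + K - \zeta W, \qquad \zeta \in \CC.
	\]
	Because $\frakX_0(0) = \calX_0(0)$, we have $0 \notin \sigmaEss(\frakA)$. Adding to $\frakA$ the finite rank projection onto its kernel therefore makes it invertible. Thus $G_\zeta$ is an invertible operator plus a compact one.

	Let $\zeta = \pm \ui$. Since $A$ is symmetric, $A - \zeta$ is injective, and hence so is $G_\zeta$. By the Fredholm alternative, $G_\zeta$ is invertible. Consequently $A \pm \ui$ are surjective, which means that $A$ is self-adjoint, and
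	\[
		(A - \zeta)^{-1} = W G_\zeta^{-1}.
	\]
	This operator is compact, so $\sigmaEss(A) = \emptyset$. Its range is $W \ell^2$, which identifies $\Dom A$.
\end{proof}

\section{Stolz class}
\label{sec:stolz}
This section is needed only where the discriminant is negative. A real matrix $Y = (y_{pq})$ with positive determinant acts on $\CC_+$ by
\[
	Y \cdot m = \frac{y_{21} + y_{22} m}{y_{11} + y_{12} m},
	\qquad \text{that is,} \qquad
	Y \begin{pmatrix} 1 \\ m \end{pmatrix} = (y_{11} + y_{12} m) \begin{pmatrix} 1 \\ Y \cdot m \end{pmatrix}.
\]
If $\discr Y < 0$, then $y_{12} \neq 0$ and $Y$ has the fixed point
\[
	m(Y) = \frac{y_{22} - y_{11}}{2 y_{12}} + \ui \frac{\sqrt{-\discr Y}}{2 |y_{12}|},
\]
which depends smoothly on $Y$. We say that a sequence $(Y_k)$ has an \emph{approximate orbit} if there are points $m_k \in \CC_+$, defined for large $k$ and converging to a point of $\CC_+$, such that
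\[
	\sum_k | Y_k \cdot m_k - m_{k+1} | < \infty.
\]

\begin{proposition}
	\label{prop:stolz}
	A sequence $(Y_k)$ of real matrices with positive determinants has an approximate orbit in each of the following cases:
	\begin{enumerate}[(i), leftmargin=2em]
		\item $Y_k = \sigma \Id + \epsilon_k H_k$ with $\sigma, \epsilon_k \in \RR$, where $(H_k) \in \calD_1$ is real and converges to $H$ with $\discr H < 0$;
		\item $(Y_k) \in \calD_r$ for some $r \in \NN$, and $Y_k \to Y$ with $\discr Y < 0$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	In case (i), take $m_k = m(H_k)$. This point is fixed by $Y_k$, and $|\Delta m_k| \lesssim \|\Delta H_k\|$.

	In case (ii), we correct the fixed points $r-1$ times. All sequences are considered for large $k$ only. Let $\calS_0$ be the algebra of sequences $F(Y_k, \ldots, Y_{k+p})$, where $p \geq 0$ and $F$ is a smooth complex function near $(Y, \ldots, Y)$. For $s \geq 1$, let $\calS_s$ be the ideal of $\calS_0$ generated by the products
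	\[
		\prod_{\nu} \big( \text{an entry of } \Delta^{j_\nu} Y_{k + p_\nu} \big),
		\qquad j_\nu \geq 1, \quad p_\nu \geq 0, \quad \sum_\nu j_\nu \geq s.
	\]
	These ideals are invariant under the shift $k \mapsto k+1$, their elements tend to zero, and
	\begin{equation}
		\label{eq:filtration}
		\calS_s \calS_t \subset \calS_{s+t}, \qquad \Delta \calS_s \subset \calS_{s+1}, \qquad \calS_r \subset \ell^1.
	\end{equation}
	The first inclusion is clear. For $s = 0$ the second comes from $F(\xi') - F(\xi) = \int_0^1 \nabla F(\xi + \tau(\xi' - \xi)) \, d\tau \cdot (\xi' - \xi)$, and for $s \geq 1$ it then follows from $\Delta(fg)_k = g_{k+1} \Delta f_k + f_k \Delta g_k$. The third is H\"older's inequality, because $(\Delta^j Y_k)$ is in $\ell^{r/j}$ for $j \leq r$ and in $\ell^1$ for $j \geq r$.

	We show by induction on $s \geq 1$ that there is $(m_k) \in \calS_0$ converging to $m(Y)$ whose defect $d_k = Y_k \cdot m_k - m_{k+1}$ lies in $\calS_s$. The case $s = r$ proves the proposition. For $s = 1$ take $m_k = m(Y_k)$, so that $d_k = -\Delta m_k$. Given $(m_k)$ with $(d_k) \in \calS_s$, put
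	\[
		\lambda_k = [Y_k]_{11} + [Y_k]_{12} m_k, \qquad
		\kappa_k = \frac{\det Y_k}{\lambda_k^2}, \qquad
		h_k = \frac{d_k}{1 - \kappa_k}.
	\]
	Here $\lambda_k$ tends to a non-real eigenvalue $\lambda$ of $Y$, so $\kappa_k \to \overline{\lambda}/\lambda \neq 1$ and $(h_k) \in \calS_s$. Since
	\[
		Y_k \cdot (m_k + h_k) = Y_k \cdot m_k + \kappa_k h_k - g_k h_k^2,
		\qquad
		g_k = \frac{\kappa_k [Y_k]_{12}}{\lambda_k + [Y_k]_{12} h_k}, \qquad (g_k) \in \calS_0,
	\]
	the defect of $(m_k + h_k)$ equals $-\Delta h_k - g_k h_k^2$. By \eqref{eq:filtration}, it lies in $\calS_{s+1}$.
\end{proof}

\section{Two criteria}
\label{sec:criteria}
In this section $A$ is any Jacobi matrix, $M \in \NN$ and $i \in \NN_0$ are arbitrary, and $n_k = kM+i$.

\subsection{Positive discriminant}
\begin{theorem}
	\label{thm:cone}
	Let $A$ be self-adjoint, $x_0 \in \RR$ and $\sigma \in \{-1, 1\}$. Suppose that for real $x$ near $x_0$,
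	\[
		\sigma X_{n_k}(x) = \Id + \epsilon_k H_k(x) + E_k(x)
	\]
	with real matrices $H_k(x)$ and $E_k(x)$, where
	\begin{enumerate}[(a), leftmargin=2em]
		\item $H_k(x) \to H$ as $(k, x) \to (\infty, x_0)$, and $\discr H > 0$;
		\item $0 < \epsilon_k \to \epsilon \in [0, \infty)$, and the eigenvalues of $\Id + \epsilon H$ are positive;
		\item $\| E_k(x) \| \leq e_k$ with $\sum_k e_k < \infty$.
	\end{enumerate}
	Then $x_0 \notin \sigmaEss(A)$.
\end{theorem}
\begin{proof}
	We first find a cone that solutions cannot leave. Use coordinates $(y_+, y_-)$ on $\RR^2$ in which $H = \diag(\rho + g, \rho)$ with $g > 0$, together with the maximum norm in these coordinates. This changes $e_k$ by a constant factor only. Let $C_\theta = \{ y : |y_-| \leq \theta |y_+| \}$. Choose $c, \delta > 0$ and $k_0 \geq 1$ so that for $k \geq k_0$ and $|x - x_0| < \delta$,
	\[
		\lambda_k := 1 + \epsilon_k \rho \geq c, \qquad
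		\| H_k(x) - H \| \leq \frac{g}{4}, \qquad
		\sum_{j \geq k_0} e_j \leq \frac{c}{8}.
	\]
	If $\frac12 \leq \theta \leq 1$, $y_+ = 1$ and $|y_-| \leq \theta$, then $y' = \sigma X_{n_k}(x) y$ satisfies
	\[
		y'_+ \geq \lambda_k + \tfrac34 \epsilon_k g - e_k \geq \tfrac{c}{2},
		\qquad
		|y'_-| \leq \theta \lambda_k + \tfrac14 \epsilon_k g + e_k \leq \theta y'_+ + 2 e_k.
	\]
	Thus $X_{n_k}(x)$ maps $C_\theta$ into $C_{\theta + 4 e_k / c}$. By induction,
	\begin{equation}
		\label{eq:cone}
		X_{n_{k-1}}(x) \cdots X_{n_{k_0}}(x) \, C_{1/2} \subset C_1, \qquad k > k_0, \quad |x - x_0| < \delta.
	\end{equation}

	Now return to the standard coordinates. Both $C_{1/2}$ and the complement of $C_1$ contain open cones, so there are $\tau, \tau' \in \RR$ with $(\tau, 1)^t \in C_{1/2}$ and $(1, \tau')^t \notin C_1$. Put $p = n_{k_0}$ and $q = n_k$ with $k$ large. Let $A_k$ be the principal submatrix of $A$ with indices $p, \ldots, q-1$, in which $b_p$ is replaced by $b_p + \tau a_{p-1}$ and $b_{q-1}$ by $b_{q-1} + \tau' a_{q-1}$. A real eigenvector $u$ of $A_k$ with eigenvalue $x$, extended by $u_{p-1} = \tau u_p$ and $u_q = \tau' u_{q-1}$, solves \eqref{eq:rec} for $p \leq n < q$. Then $\vec{u}_p \in C_{1/2}$ and $\vec{u}_q \notin C_1$, so $|x - x_0| \geq \delta$ by \eqref{eq:cone}.

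	Let $f$ be finitely supported and vanish on $\{0, \ldots, p\}$. For large $k$ we have $Af = A_k f$, and $A_k$ is symmetric, so
	\[
		\| (A - x_0) f \| \geq \delta \| f \|.
	\]
	This extends to every $f \in \Dom A$ vanishing on $\{0, \ldots, p\}$. Indeed, approximate $f$ in the graph norm by finitely supported sequences; their first $p+1$ coordinates tend to zero and may be discarded. Hence the spectral subspace of $A$ for $[x_0 - \delta/2, x_0 + \delta/2]$ has dimension at most $p+1$.
\end{proof}

\subsection{Negative discriminant}
\label{sec:neg}
\begin{theorem}
	\label{thm:elliptic}
	Let $x \in \RR$. If $(X_{n_k}(x) : k \in \NN)$ has an approximate orbit, then every generalized eigenvector associated with $x$ satisfies $\| \vec{u}_{n_k} \|^2 \asymp 1 / a_{n_k - 1}$.
\end{theorem}
\begin{proof}
	For $m \in \CC_+$ and $y \in \RR^2$, let $Q_m(y) = |y_2 - m y_1|^2 / \Imag m$. Let $Y$ be real with $\det Y > 0$, and put $\lambda = y_{11} + y_{12} m$. The number $y_2 - m y_1$ is the determinant with columns $(1, m)^t$ and $y$. Replacing $(m, y)$ by $(Y \cdot m, Yy)$ thus multiplies it by $\det Y / \lambda$, and multiplies $\Imag m$ by $\det Y / |\lambda|^2$. Hence
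	\[
		Q_{Y \cdot m}(Y y) = \det Y \cdot Q_m(y).
	\]
	Let $(m_k)$ be an approximate orbit of $Y_k = X_{n_k}(x)$, and set $q_k = a_{n_k - 1} Q_{m_k}(\vec{u}_{n_k}) > 0$. Since $\det Y_k = a_{n_k - 1} / a_{n_{k+1} - 1}$, we obtain
	\[
		q_k = a_{n_{k+1} - 1} \, Q_{Y_k \cdot m_k}(\vec{u}_{n_{k+1}}).
	\]
	For $m, m'$ in a compact subset of $\CC_+$ we have $Q_m(y) \asymp \|y\|^2$ and $|Q_m(y) - Q_{m'}(y)| \lesssim |m - m'| \|y\|^2$. Therefore $q_{k+1}/q_k = 1 + O(|Y_k \cdot m_k - m_{k+1}|)$, and $(q_k)$ has a finite positive limit.
\end{proof}

\begin{corollary}
	\label{cor:ac}
	Let $A$ be self-adjoint and let $U \subset \RR$ be open. If for each $x \in U$ the estimate \eqref{eq:local} holds and $(X_{n_k}(x))$ has an approximate orbit, then $\sigmaS(A) \cap U = \emptyset$ and $\overline{U} \subset \sigmaAC(A)$.
\end{corollary}
\begin{proof}
	By Theorem~\ref{thm:elliptic} and \eqref{eq:local}, every generalized eigenvector associated with $x \in U$ satisfies $\sum_{n \leq n_k} u_n^2 \asymp \sum_{1 \leq j \leq k} 1/a_{n_j - 1}$. The right-hand side does not depend on $u$, so \ref{F2} applies.
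\end{proof}

\section{Essential spectrum}
\label{sec:ess}
The entries of $X_n$ and $R_n$ are polynomials of degree at most $M$. By Lagrange interpolation, the regularity assumed at $M+1$ points in Theorems~\ref{thm:B} and~\ref{thm:C} therefore holds at every $x \in \RR$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	The sequence $(a_{kM})$ is bounded, so $A$ is self-adjoint by \ref{F1}. Let $1 \leq i \leq N$ and $x_0 \in \RR \setminus \overline{\Lambda}$. By Proposition~\ref{prop:blend}, the eigenvalues of $\calX_i(x_0)$ are real, distinct, and of a common sign $\sigma$. Theorem~\ref{thm:cone} with
	\[
		\epsilon_k = 1, \qquad H_k = \sigma X_{n_k} - \Id, \qquad E_k = 0
	\]
	gives $x_0 \notin \sigmaEss(A)$. Under the regularity assumption, Proposition~\ref{prop:stolz}(ii) provides an approximate orbit for each $x \in \Lambda$. By Corollary~\ref{cor:ac}, $\sigmaS(A) \cap \Lambda = \emptyset$ and $\overline{\Lambda} \subset \sigmaAC(A) \subset \sigmaEss(A) \subset \overline{\Lambda}$.
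\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	The limit $\calR_0$ exists and $A$ is self-adjoint, by Proposition~\ref{prop:mod} and \ref{F1}. We have
	\[
		X_{n_k} = \sigma \Id + \epsilon_k R_{n_k}, \qquad \epsilon_k = 1 / a_{n_k + N - 1} \to 0.
	\]
	If $x_0 \in \RR \setminus \overline{\Lambda}$, then $\discr \calR_i(x_0) > 0$, and Theorem~\ref{thm:cone} with $H_k = \sigma R_{n_k}$ and $E_k = 0$ gives $x_0 \notin \sigmaEss(A)$. Under the regularity assumption, Proposition~\ref{prop:stolz}(i) applies at each $x \in \Lambda$, and Corollary~\ref{cor:ac} yields \eqref{eq:concl} as before.
\end{proof}

\section{Periodic modulations without Carleman's condition}
\label{sec:nonCarleman}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
	(i) By Proposition~\ref{prop:stolz}(i), the sequence $(X_{n_k}(0))$ has an approximate orbit. Since $\sum 1/a_n < \infty$, Theorem~\ref{thm:elliptic} and \eqref{eq:local} show that all generalized eigenvectors associated with $0$ are in $\ell^2$. By \ref{F1}, $A$ is not self-adjoint.

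	(ii) Since $X_{n_k}(0) \to \sigma \Id$ and $\calR \neq 0$, we have $\gamma_k \to \infty$. Put
	\[
		\epsilon_k = 1/\gamma_k, \qquad
		H_k = \gamma_k \big( \sigma X_{n_k}(0) - \Id \big), \qquad
		E_k(x) = \sigma \big( X_{n_k}(x) - X_{n_k}(0) \big).
	\]
	Then $H_k \to \sigma \calR$. For $x$ in a bounded set, the matrices $B_n(x)$ are uniformly bounded and $\| B_n(x) - B_n(0) \| = |x|/a_n$. Hence $\| E_k(x) \| \lesssim \sum_{n_k \leq n < n_{k+1}} 1/a_n$ uniformly on that set, and the right-hand side is summable in $k$. Theorem~\ref{thm:cone} applies at every $x_0 \in \RR$, so $\sigmaEss(A) = \emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
K.~Alkorn and Z.~Zhang, \emph{On the correspondence between domination and the spectrum of Jacobi operators}, arXiv:2105.08362.

\bibitem{BJN}
A.~Boutet de Monvel, J.~Janas, and S.~Naboko, \emph{Unbounded Jacobi matrices with a few gaps in the essential spectrum: constructive examples}, Integral Equations Operator Theory \textbf{69} (2011), 151--170.

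\bibitem{Chihara}
T.~S. Chihara, \emph{Chain sequences and orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{104} (1962), 1--16.

\bibitem{CJ}
P.~Cojuhari and J.~Janas, \emph{Discreteness of the spectrum for some unbounded Jacobi matrices}, Acta Sci. Math. (Szeged) \textbf{73} (2007), 649--667.

\bibitem{JN}
J.~Janas and S.~Naboko, \emph{Spectral analysis of selfadjoint Jacobi matrices with periodically modulated entries}, J. Funct. Anal. \textbf{191} (2002), 318--342.

\bibitem{Johnson}
R.~A. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.

\bibitem{KP}
S.~Khan and D.~B. Pearson, \emph{Subordinacy and spectral theory for infinite matrices}, Helv. Phys. Acta \textbf{65} (1992), 505--527.

\bibitem{Marx}
C.~A. Marx, \emph{Dominated splittings and the spectrum of singular quasi-periodic Jacobi operators}, arXiv:1404.6307.

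\bibitem{Mosz}
M.~Moszy\'nski, \emph{Slowly oscillating perturbations of periodic Jacobi operators in $l^2(\NN)$}, Studia Math. \textbf{192} (2009), 259--279.

\bibitem{Schm}
K.~Schm\"udgen, \emph{The moment problem}, Graduate Texts in Mathematics, vol.~277, Springer, 2017.

\bibitem{Silva}
L.~O. Silva, \emph{Uniform and smooth Benzaid--Lutz type theorems and applications to Jacobi matrices}, Oper. Theory Adv. Appl., vol.~174, Birkh\"auser, 2007, 173--186.

\bibitem{Stolz}
G.~Stolz, \emph{Spectral theory for slowly oscillating potentials. I. Jacobi matrices}, Manuscripta Math. \textbf{84} (1994), 245--260.

\bibitem{PIII}
G.~\'Swiderski, \emph{Periodic perturbations of unbounded Jacobi matrices III: The soft edge regime}, arXiv:1707.06486.

\bibitem{ST}
G.~\'Swiderski and B.~Trojan, \emph{About essential spectra of unbounded Jacobi matrices}, arXiv:2006.07959.

\bibitem{ST2}
G.~\'Swiderski and B.~Trojan, \emph{Asymptotics of orthogonal polynomials with slowly oscillating recurrence coefficients}, J. Funct. Anal. \textbf{278} (2020), 108326.

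\bibitem{SZ}
G.~\'Swiderski and L.~Zieli\'nski, \emph{Spectral transitions in some Rabi models}, arXiv:2603.08834.

\bibitem{Teschl}
G.~Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, Mathematical Surveys and Monographs, vol.~72, American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
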